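# Global Entropy Stability Implies a Cell Entropy Inequality for Conservative Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lax–Wendroff theorem identifies the limit of a conservative scheme as an entropy solution, provided that the scheme satisfies an entropy inequality in every cell. This article shows that it is enough for the total entropy not to increase. The result holds for systems, in any dimension, on unstructured quasi-uniform meshes, and for every consistent flux with a bounded stencil. The missing numerical entropy flux is obtained from a linear program. Its $L^1$ consistency error is at most $C\delta\log(e+1/\delta)$, where $\delta$ is the mean jump of the data, and the logarithm cannot be removed. On uniform one-dimensional grids, an entropy flux exists on the stencil of the scheme itself. In higher dimensions, we construct a stable translation-invariant scheme that has no entropy flux on any bounded stencil.

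## 1. Introduction

We study the relation between two notions of entropy stability for finite volume schemes. The model problem is the system
$$
\partial_t u+\nabla\cdot f(u)=0\quad\text{in }\Omega\times(0,T),\qquad u(\cdot,0)=u_0, \tag{1.1}
$$
on the torus $\Omega=\mathbb R^d/\mathbb Z^d$, where $u$ takes values in an open convex set $\mathcal O\subset\mathbb R^m$ and $f\in C^1(\mathcal O;\mathbb R^{m\times d})$. An entropy pair consists of a convex $\eta\in C^2(\mathcal O)$ and a function $\psi\in C^1(\mathcal O;\mathbb R^d)$ with $\psi_j'=\eta' f_j'$ for $1\le j\le d$. Admissible weak solutions satisfy
$$
\partial_t\eta(u)+\nabla\cdot\psi(u)\le 0. \tag{1.2}
$$

A conservative scheme advances the cell values $u=(u_K)$ by
$$
u_K^+=u_K-\frac{\tau}{|K|}\sum_{\sigma\subset\partial K}|\sigma|\,F_{K,\sigma}(u). \tag{1.3}
$$
It satisfies a *cell entropy inequality* if, for some conservative flux $G$ consistent with $\psi$,
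$$
|K|\,\frac{\eta(u_K^+)-\eta(u_K)}{\tau}+\sum_{\sigma\subset\partial K}|\sigma|\,G_{K,\sigma}\le 0\qquad\text{for every cell }K. \tag{1.4}
$$
It is *globally entropy stable* if
$$
\sum_K|K|\,\eta(u_K^+)\le\sum_K|K|\,\eta(u_K) \tag{1.5}
$$
for all data with values in a prescribed convex set. Summing (1.4) gives (1.5). The question considered here is the converse: does (1.5) imply a cell inequality, and do the limits of a globally stable scheme satisfy (1.2)? The difficulty is that (1.5) appears to let a scheme create entropy in one place as long as it destroys more elsewhere.

The established route to (1.2) goes through local inequalities. In [11], Harten, Hyman and Lax combined (1.4) with the argument of Lax and Wendroff [13]. Extensions of that argument to unstructured meshes [7, 10] also start from a local balance. In [15], Majda and Osher proved the entropy condition for a modified Lax–Wendroff scheme. In [21], Tadmor gave an explicit entropy flux and a facewise criterion for the semi-discrete version of (1.4). Recent high-order constructions [20, 22] also build local inequalities into the method.

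Global inequalities are easier to obtain and have been treated as a weaker property. In [3], Badsi, Berthon and Martaud proved a global inequality for unlimited second-order schemes. In [19], Ranocha, Dalcin and Parsani replaced global relaxation by local relaxation, after which a Lax–Wendroff theorem applies. The closest work is that of Aguillon, Audusse, Desveaux and Salomon [1]. They search for the entropy flux of a given scheme by numerical optimization, and show that certain schemes have none. To our knowledge, it has remained open whether (1.5) guarantees such a flux, or the entropy condition for limits.

Analogous questions have been studied in other fields. For one independent variable, the passage from a global to a local inequality is the storage function construction of Willems [23], and also Mañé's lemma [16]. Pillai and Willems [18] treated linear constant-coefficient PDEs with quadratic supply rates, where the flux may require hidden variables. For cellular automata, a non-increasing particle number has a local representation in one dimension [17] and is an undecidable property in two [4]. Our one-dimensional construction adapts the formula of [16, 23]. The multidimensional nonlinear case needs a different argument.

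We choose $G$ by minimizing its distance to $\psi(u_K)\cdot n_{K,\sigma}$ subject to (1.4). Minimizing a mesh-weighted flux mismatch under cellwise balance constraints is a technique used by Liu, Wang and Zou [14] for convection-diffusion equations. Here the constraints are inequalities, and their multipliers are nonnegative Lipschitz weights. We estimate the dual problem by applying (1.5) to auxiliary data. These data agree with $u$ on a superlevel set of the weight and are increasingly smooth outside it.

Our results are these.

1. Every consistent, globally entropy stable scheme with a bounded stencil satisfies (1.4) exactly, with a flux whose consistency error is $O(\delta\log(e+1/\delta))$, where $\delta$ is the mean jump (Theorems 3.4 and 4.1).
2. Strong limits of such a scheme satisfy (1.2). If only the mean jumps tend to zero, the limits are entropy measure-valued solutions (Theorem 4.2 and Corollary 4.3).
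3. For translation-invariant schemes in one dimension, (1.5) is equivalent to (1.4) with a flux on the original stencil (Theorem 5.1).
4. For $d\ge2$ the logarithm is necessary, and an entropy flux with a bounded stencil need not exist (Theorems 6.1 and 6.2).

It is essential that (1.5) hold for all data in the prescribed set, and not only along one computed solution. For Burgers' equation, Roe's scheme leaves unchanged the periodic datum equal to $1$ and $-1$ on two half intervals. Its total entropy is constant, although it contains an expansion shock. Methods that tune a global parameter to the current solution do not have a bounded stencil and are not covered.

Section 2 states the assumptions and the optimization problem. Section 3 proves its solvability, and Section 4 contains the error estimates. Section 5 treats one dimension, and Section 6 gives the two counterexamples.

## 2. An Optimized Entropy Flux

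Fix $\kappa\ge1$ and compact convex sets $U\subset U_1\subset\mathcal O$, and let $\kappa h\le 1/8$. Let $\mathcal T_h$ be a partition of $\Omega$ into convex polyhedra. Each cell $K$ has diameter at most $\kappa h$ and contains a ball of radius $h/\kappa$ centered at a point $x_K$. We write $\sigma=K|L$ for a common face of positive $(d-1)$-dimensional measure, and $n_{K,\sigma}$ for its unit normal pointing out of $K$.

Let $U_h$ be the set of piecewise constant functions with values in $U$. The stencil of $K$ and the oscillation of $u\in U_h$ on it are
$$
\mathcal N(K)=\{L:\ |x_L-x_K|\le2\kappa h\},\qquad \operatorname{osc}_K(u)=\max_{L\in\mathcal N(K)}|u_L-u_K|.
$$
A family $(G_{K,\sigma})$ is *conservative* if $G_{K,\sigma}=-G_{L,\sigma}$ whenever $\sigma=K|L$.

**Definition 2.1.** The scheme (1.3) is *admissible* if $0<\tau\le\kappa h$ and the following hold for all $u\in U_h$:

- $F(u)$ is conservative, and $u^+$ takes values in $U_1$;
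- $F_{K,\sigma}(u)$ depends only on the values of $u$ on $\mathcal N(K)$;
- $|F_{K,\sigma}(u)-f(u_K)n_{K,\sigma}|\le\kappa\operatorname{osc}_K(u)$.

It is *globally entropy stable* if (1.5) holds for all $u\in U_h$.

The flux need not be continuous and may vary from face to face. A complete step of an explicit Runge–Kutta method can be written in the form (1.3). Throughout, $C$ depends only on $d,m,\kappa,U,U_1,f,\eta,\psi$.

Denote the rate of change of entropy in $K$ by
$$
P_K(u)=|K|\,\frac{\eta(u_K^+)-\eta(u_K)}{\tau},
$$
and measure the consistency error of an entropy flux by
$$
J(G;u)=\sum_K\sum_{\sigma\subset\partial K}h|\sigma|\,\big|G_{K,\sigma}-\psi(u_K)\cdot n_{K,\sigma}\big|. \tag{2.1}
$$

**Algorithm 2.2.** Given $u\in U_h$, find a conservative flux $G^*(u)$ that minimizes $J(G;u)$ subject to
$$
P_K(u)+\sum_{\sigma\subset\partial K}|\sigma|\,G_{K,\sigma}\le0\qquad\forall K\in\mathcal T_h. \tag{2.2}
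$$

The algorithm does not alter the numerical solution. The constraint (2.2) carries information only when $J$ is small, so the main task is to bound the minimum.

## 3. Well-posedness and Weighted Stability

For $u\in U_h$, define the mean jump, the $L^2$ modulus of continuity, and a scaled $H^{1/2}$ energy:
$$
\delta(u)=h^d\sum_{\sigma=K|L}|u_K-u_L|,\qquad
\omega(r)=\sup_{|z|\le r}\|u(\cdot+z)-u\|_{L^2(\Omega)},\qquad
E(u)=h\int_h^\infty\frac{\omega(r)^2}{r^2}\,dr.
$$
Let $\Phi_h$ be the set of weights $\varphi=(\varphi_K)$ with $\varphi_K\ge0$ and $|\varphi_K-\varphi_L|\le h$ on every face $K|L$.

**Lemma 3.1.** *For $\varphi\in\Phi_h$, $u\in U_h$, any cells $K,L$, and $r>0$,*
$$
|\varphi_K-\varphi_L|\le C(h+|x_K-x_L|),\qquad \sum_Kh^d\operatorname{osc}_K(u)\le C\delta(u), \tag{3.1}
$$
$$
\omega(r)^2\le C\min\{1,\,r\delta(u)/h\},\qquad
\delta(u)\le Ch^{-d}\int_{|z|\le2\kappa h}\|u(\cdot+z)-u\|_{L^1}\,dz. \tag{3.2}
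$$

*Proof.* By a volume count, a segment of length $\ell$ meets at most $C(1+\ell/h)$ cells. A generic segment from $K$ to $L$ passes from cell to cell through faces. Summing along this chain gives the first estimate in (3.1). For $L\in\mathcal N(K)$ the chain stays within distance $Ch$ of $K$. Each face therefore occurs in boundedly many such chains, which gives the second.

The first estimate in (3.2) follows from the boundedness of $U$ and
$$
\|u(\cdot+z)-u\|_{L^1}\le|z|\sum_{\sigma=K|L}|\sigma|\,|u_K-u_L|\le C|z|\,\delta(u)/h.
$$
For the second, sum the identity $|K||L||u_K-u_L|=\int_K\int_L|u(x)-u(y)|\,dy\,dx$ over the faces. ∎

As a reference flux we take that of Tadmor [21]. With $v_K=\eta'(u_K)$ and $\sigma=K|L$, set
$$
\gamma_{K,\sigma}=\psi(u_K)\cdot n_{K,\sigma}+v_K\big(F_{K,\sigma}(u)-f(u_K)n_{K,\sigma}\big),\qquad
G^0_{K,\sigma}=\tfrac12(\gamma_{K,\sigma}-\gamma_{L,\sigma}).
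$$
This flux is conservative. Its residual
$$
D_K(u)=P_K(u)+\sum_{\sigma\subset\partial K}|\sigma|\,G^0_{K,\sigma}(u)
$$
depends only on the values of $u$ on $\mathcal N(K)$, and in general has no sign.

**Lemma 3.2.** *For an admissible scheme and $u\in U_h$,*
$$
|G^0_{K,\sigma}-\psi(u_K)\cdot n_{K,\sigma}|\le C\operatorname{osc}_K(u),\qquad |D_K(u)|\le Ch^{d-1}\operatorname{osc}_K(u)^2. \tag{3.3}
$$

*Proof.* Let $R_K=\sum_{\sigma\subset\partial K}|\sigma|F_{K,\sigma}$. Since $\sum_{\sigma\subset\partial K}|\sigma|n_{K,\sigma}=0$, we have
$$
|R_K|\le Ch^{d-1}\operatorname{osc}_K(u),\qquad \sum_{\sigma\subset\partial K}|\sigma|\gamma_{K,\sigma}=v_KR_K.
$$
Taylor's formula in $U_1$ gives
$$
|P_K+v_KR_K|\le C\tau|R_K|^2/|K|\le Ch^{d-1}\operatorname{osc}_K(u)^2. \tag{3.4}
$$
With $n=n_{K,\sigma}$,
$$
\gamma_{K,\sigma}+\gamma_{L,\sigma}=(v_K-v_L)\big(F_{K,\sigma}-f(u_K)n\big)+\big[\psi(u_K)-\psi(u_L)-v_L\big(f(u_K)-f(u_L)\big)\big]\cdot n.
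$$
The bracket is $O(|u_K-u_L|^2)$ because $\psi_j'=\eta'f_j'$. Thus $|G^0_{K,\sigma}-\gamma_{K,\sigma}|\le C\operatorname{osc}_K(u)^2$. Together with the consistency of $F$ and (3.4), this proves both estimates. ∎

The next lemma is the main step. It inserts a Lipschitz weight into the global inequality.

**Lemma 3.3.** *If the scheme is admissible and globally entropy stable, then*
$$
\sum_K\varphi_KD_K(u)\le C\,E(u)\qquad\forall u\in U_h,\ \varphi\in\Phi_h. \tag{3.5}
$$

*Proof.* Since $G^0$ is conservative, global stability reads
$$
\sum_KD_K(w)\le0\qquad\forall w\in U_h. \tag{3.6}
$$
By (3.1), there is a number $b\in[h,Ch]$ such that $|\varphi_K-\varphi_L|\le b$ whenever $L\in\mathcal N(K)$. We regard $u$ and the mesh as periodic objects in $\mathbb R^d$.

Let $k(z)=c_d(1-|z|)_+$ have integral one. Fix $t>0$, put $r_K=t-\varphi_K$, and define
$$
w_K=\int_{\mathbb R^d}k_K(y)u(y)\,dy,\qquad
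k_K(y)=\begin{cases}|K|^{-1}\mathbf 1_K(y),&r_K\le b,\\[2pt] r_K^{-d}\,k\big((y-x_K)/r_K\big),&r_K>b.\end{cases}
$$
Each $k_K$ is a probability density and $U$ is convex, so $w\in U_h$.

If $\varphi_K>t$, then $r_L<b$ for all $L\in\mathcal N(K)$. Hence $w=u$ on $\mathcal N(K)$ and $D_K(w)=D_K(u)$. By (3.6) and (3.3),
$$
\sum_{\varphi_K>t}D_K(u)\le-\sum_{\varphi_K\le t}D_K(w)\le Ch^{d-1}\sum_{\varphi_K\le t}\operatorname{osc}_K(w)^2. \tag{3.7}
$$

Now let $\varphi_K\le t$, and put $\rho=r_K+b+3\kappa h$. For $L\in\mathcal N(K)$, the kernels $k_L$ and $k_K$ are supported in the ball $B=B(x_K,\rho)$. We claim that
$$
\|k_L-k_K\|_\infty\le Ch\rho^{-d-1}. \tag{3.8}
$$
If $r_K\le2b$, then $\rho\le Ch$ and both kernels are bounded by $Ch^{-d}$, which gives (3.8). If $r_K>2b$, both kernels are dilates of $k$ with radii at least $r_K/2\ge\rho/C$. Their centers and radii differ by at most $Ch$, so (3.8) follows because $k$ is Lipschitz and compactly supported.

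Since $k_L-k_K$ has integral zero, (3.8) implies
$$
\operatorname{osc}_K(w)\le C\,\frac h\rho\,M_K(\rho),\qquad
M_K(\rho)^2=\frac1{|B|^2}\int_B\int_B|u(y)-u(y')|^2\,dy\,dy'. \tag{3.9}
$$
For fixed $\rho\ge h$, each point of $\mathbb R^d$ lies within distance $\rho$ of at most $C(\rho/h)^d$ cell centers. Therefore
$$
\sum_Kh^dM_K(\rho)^2\le C\rho^{-d}\int_{|z|\le2\rho}\|u(\cdot+z)-u\|_{L^2}^2\,dz\le C\omega(2\rho)^2. \tag{3.10}
$$

Finally, insert (3.9) into (3.7) and integrate over $t>0$. For each $K$, change the variable from $t$ to $\rho$. Using (3.10), we obtain
$$
\sum_K\varphi_KD_K(u)=\int_0^\infty\sum_{\varphi_K>t}D_K(u)\,dt
\le Ch\int_h^\infty\sum_Kh^dM_K(\rho)^2\,\frac{d\rho}{\rho^2}\le CE(u).\qquad∎
$$

**Theorem 3.4.** *An admissible scheme is globally entropy stable if and only if Algorithm 2.2 has a solution for every $u\in U_h$. In that case there is a conservative flux $G$ satisfying (2.2) and*
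$$
\sum_{\sigma=K|L}h|\sigma|\,|G_{K,\sigma}-G^0_{K,\sigma}|\le CE(u). \tag{3.11}
$$

*Proof.* Summing (2.2) gives (1.5). Conversely, assume global stability and write $G=G^0+g$. Consider the linear program
$$
\min\Big\{\sum_{\sigma=K|L}h|\sigma||g_{K,\sigma}|:\ g\text{ conservative},\ \ D_K(u)+\sum_{\sigma\subset\partial K}|\sigma|g_{K,\sigma}\le0\ \ \forall K\Big\}.
$$
With multipliers $\varphi_K\ge0$, its Lagrangian is
$$
\sum_K\varphi_KD_K(u)+\sum_{\sigma=K|L}|\sigma|\big(h|g_{K,\sigma}|+(\varphi_K-\varphi_L)g_{K,\sigma}\big).
$$
The dual problem is therefore to maximize $\sum_K\varphi_KD_K(u)$ over $\Phi_h$. It is feasible, and its value is at most $CE(u)$ by Lemma 3.3. By linear programming duality, the primal problem has a solution with the same value. This proves (3.11).

The feasible set of Algorithm 2.2 is thus nonempty and closed. Since $J$ is continuous and coercive, a minimizer exists. ∎

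## 4. Error Estimates

Let $\Theta(\delta)=\delta\log(e+1/\delta)$, with $\Theta(0)=0$. This function is increasing and concave.

**Theorem 4.1.** *Let the scheme be admissible and globally entropy stable. For every $u\in U_h$, the flux $G^*(u)$ satisfies the cell entropy inequality (1.4) and*
$$
J(G^*;u)\le C\big(\delta(u)+E(u)\big)\le C\,\Theta(\delta(u)). \tag{4.1}
$$

*Proof.* By (3.3) and (3.1), $J(G^0;u)\le C\delta(u)$. Comparison with the flux in (3.11) gives the first inequality. By (3.2) and the substitution $r=hs$,
$$
E(u)\le C\int_1^\infty\min\{1,s\delta(u)\}\,\frac{ds}{s^2}\le C\,\Theta(\delta(u)).\qquad∎
$$

In particular, the error is $O(h)$ for cell averages of a Lipschitz function, and $O(h|\log h|)$ for data of uniformly bounded variation.

The time discretization entered these proofs only through the locality of $P_K$ and the estimate (3.4). Theorems 3.4 and 4.1 therefore also hold for semi-discrete schemes, with $P_K=-v_KR_K$ and with $\sum_KP_K\le0$ in place of (1.5).

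We turn to the entropy condition. Let $T=N_T\tau$, $t_n=n\tau$ and $u^{n+1}=(u^n)^+$. Assume that $u^n\in U_h$ for $n<N_T$. Set $u_h=u^n$ on $[t_n,t_{n+1})$, and let
$$
\delta_h=\frac1T\sum_{n<N_T}\tau\,\delta(u^n).
$$

**Theorem 4.2.** *Let the scheme be admissible and globally entropy stable. For every nonnegative $\phi\in C^2(\Omega\times[0,T])$ with $\phi(\cdot,T)=0$,*
$$
\int_0^T\!\!\int_\Omega\big(\eta(u_h)\partial_t\phi+\psi(u_h)\cdot\nabla\phi\big)+\int_\Omega\eta(u^0)\phi(\cdot,0)\ \ge\ -CT\|\phi\|_{C^2}\big(h+\Theta(\delta_h)\big). \tag{4.2}
$$
*Without the sign condition on $\phi$,*
$$
\Big|\int_0^T\!\!\int_\Omega\big(u_h\partial_t\phi+f(u_h)\nabla\phi\big)+\int_\Omega u^0\phi(\cdot,0)\Big|\le CT\|\phi\|_{C^2}(h+\delta_h). \tag{4.3}
$$

*Proof.* Let $G^n=G^*(u^n)$, and let $\phi_K^n$ and $\phi_\sigma^n$ be the averages of $\phi(\cdot,t_n)$ over $K$ and $\sigma$. Summation by parts in time, (2.2), and the conservativity of $G^n$ give
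$$
\begin{aligned}
\int_0^T\!\!\int_\Omega\eta(u_h)\partial_t\phi+\int_\Omega\eta(u^0)\phi(\cdot,0)
&=-\sum_{n,K}\tau P_K(u^n)\phi_K^{n+1}\\
&\ge\sum_{n,K}\tau\sum_{\sigma\subset\partial K}|\sigma|(\phi_K^{n+1}-\phi_\sigma^{n+1})G^n_{K,\sigma}.
\end{aligned}
$$
By the divergence theorem,
$$
\int_\Omega\psi(u^n)\cdot\nabla\phi(\cdot,t_{n+1})=-\sum_K\sum_{\sigma\subset\partial K}|\sigma|(\phi_K^{n+1}-\phi_\sigma^{n+1})\,\psi(u_K^n)\cdot n_{K,\sigma}.
$$
Replacing $t$ by $t_{n+1}$ in $\nabla\phi$ changes the left side of (4.2) by at most $CT\tau\|\phi\|_{C^2}$. Also $|\phi_K^{n+1}-\phi_\sigma^{n+1}|\le\kappa h\|\nabla\phi\|_\infty$. The left side of (4.2) is therefore at least
$$
-C\|\phi\|_{C^2}\Big(T\tau+\sum_n\tau J(G^n;u^n)\Big).
$$
Theorem 4.1 and Jensen's inequality give (4.2).

The same computation with $(u,f,F)$ in place of $(\eta,\psi,G)$ holds with equality. Consistency and (3.1) then give (4.3). ∎

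**Corollary 4.3.** *Consider a sequence of such approximations with $h\to0$, with fixed $\kappa,U,U_1$, and with $u^0\to u_0$ in $L^1(\Omega)$.*

*(i) If $u_h\to u$ in $L^1(\Omega\times(0,T))$, then $u$ is a weak solution of (1.1) and satisfies (1.2).*

*(ii) If $\delta_h\to0$, then every Young measure $\nu$ generated by a subsequence is a measure-valued solution of (1.1), and*
$$
\partial_t\langle\nu,\eta\rangle+\nabla\cdot\langle\nu,\psi\rangle\le0.
$$

*In both cases the weak form of the entropy inequality includes the initial term $\eta(u_0)$.*

*Proof.* For (ii), pass to the limit in (4.2) and (4.3). In case (i), the second estimate in (3.2) gives
$$
T\delta_h\le C\|u_h-u\|_{L^1}+C\sup_{|z|\le2\kappa h}\|u(\cdot+z,\cdot)-u\|_{L^1}\to0.
$$
So (ii) applies, and $\nu$ is the Dirac mass at $u$. ∎

The usual weak BV bound $\sum_n\tau\sum_{K|L}h^{d-1}|u_K^n-u_L^n|^2=O(1)$ gives $\delta_h=O(h^{1/2})$ by the Cauchy–Schwarz inequality, so it suffices for (ii).

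For scalar equations, a bounded measure-valued solution that satisfies these inequalities for all convex entropies is the Kruzhkov solution [5, 8]. Hence, if $\delta_h\to0$ and (1.5) holds for every convex $\eta\in C^2$, the scheme converges to that solution in $L^1$.

## 5. Local Fluxes in One Dimension

The flux $G^*$ may depend on all cell values. In one dimension this can be avoided. Consider an admissible scheme
$$
u_i^+=u_i-\lambda\big(F(u_{i-s+1},\dots,u_{i+s})-F(u_{i-s},\dots,u_{i+s-1})\big) \tag{5.1}
$$
on uniform grids with $h=1/N$, where $\lambda=\tau/h$ and $F$ do not depend on $h$. Then $P_i(u)=(\eta(u_i^+)-\eta(u_i))/\lambda$ is a fixed function of $u_{i-s},\dots,u_{i+s}$. For $a\in U^{2s}$, write $\operatorname{osc}(a)=\max_{j,l}|a_j-a_l|$.

**Theorem 5.1.** *The scheme (5.1) is globally entropy stable for all large $N$ if and only if there is a function $G:U^{2s}\to\mathbb R$ with $|G(a)-\psi(a_1)|\le C\operatorname{osc}(a)$ and*
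$$
P_i(u)+G(u_{i-s+1},\dots,u_{i+s})-G(u_{i-s},\dots,u_{i+s-1})\le0 \tag{5.2}
$$
*for all sequences with values in $U$. If $F$ is Lipschitz, then $G$ can be chosen Lipschitz.*

*Proof.* Summing (5.2) gives (1.5), so only the converse needs proof.

We first show that if $u\in U^{\mathbb Z}$ equals $c_-$ far to the left and $c_+$ far to the right, then
$$
\sum_{i\in\mathbb Z}P_i(u)\le\psi(c_-)-\psi(c_+). \tag{5.3}
$$
Far to the right, insert a ramp that returns from $c_+$ to $c_-$ in $n$ equal steps. The new sequence equals $c_-$ outside a finite set. Repeating it with a long period and applying (1.5) shows that its sum of the $P_i$ is nonpositive. This sum is the left side of (5.3) plus the contribution of the ramp. On the ramp, the fluxes $G^0$ telescope and the residuals are $O(n^{-2})$ by Lemma 3.2. The ramp therefore contributes $\psi(c_+)-\psi(c_-)+O(1/n)$. Letting $n\to\infty$ proves (5.3).

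Now define
$$
G(a)=\inf\Big\{\psi(c)-\sum_{i\le0}P_i(u)\Big\}. \tag{5.4}
$$
The infimum is over all $c\in U$ and all sequences $(u_i)_{i\le s}$ in $U$ that equal $c$ far to the left and end with $(u_{1-s},\dots,u_s)=a$.

Taking $u_i=a_1$ for $i\le1-s$ gives $G(a)\le\psi(a_1)+C\operatorname{osc}(a)$. For the lower bound, extend any competitor to the right by the constant $a_{2s}$. By (5.3),
$$
\psi(c)-\sum_{i\le0}P_i(u)\ge\psi(a_{2s})+\sum_{i\ge1}P_i(u)\ge\psi(a_1)-C\operatorname{osc}(a).
$$
Thus $G$ is finite and consistent.

Appending $a_{2s+1}$ to a competitor for $(a_1,\dots,a_{2s})$ and shifting by one index gives a competitor for $(a_2,\dots,a_{2s+1})$. Its cost is the old cost minus the value of $P$ on $(a_1,\dots,a_{2s+1})$. Taking the infimum proves (5.2).

Finally, $a$ enters only the last $2s$ terms of the sum in (5.4). If $F$ is Lipschitz, then $G$ is a finite-valued infimum of uniformly Lipschitz functions, and hence Lipschitz. ∎

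This characterizes, for schemes of the form (5.1), the property investigated in [1]. No consistent entropy flux exists exactly when one time step increases the total entropy of some periodic datum.

## 6. Counterexamples in Several Dimensions

Both examples use the Cartesian grid with $N^2$ cells, $h=1/N$, and the entropy $\eta(u)=u^2/2$. Norms and inner products in this section are unweighted sums over cells. The examples extend to $d>2$ by applying the scheme in each plane parallel to the first two axes and taking data independent of the remaining coordinates.

### 6.1. Example 1: The Logarithm Is Necessary

This example uses the logarithmic cost of a transition in an $H^{1/2}$ energy with a double-well potential, a phenomenon studied in [2].

**Theorem 6.1.** *There are $c>0$ and a sequence of admissible, globally entropy stable schemes, with $h\to0$ and uniformly Lipschitz two-point fluxes, that has the following property. For a datum $u$ with $\delta(u)=2h$, every conservative flux satisfying (2.2) obeys*
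$$
J(G;u)\ge c\,h\log(1/h).
$$

*Proof.* Take $f=0$, $\psi=0$, $U=[0,1]$ and $\tau=h$, and let $N$ be a large power of two. Let $\Gamma$ be the set of faces between rows $0$ and $1$, and $\Gamma'$ the set of faces between rows $N/2$ and $N/2+1$. They divide the torus into two strips. Put
$$
z_i=|u_{i,1}-u_{i,0}|,\qquad s_i=\cos(2\pi i/N),\qquad\varepsilon=c_1h\log_2N,
$$
and consider
$$
u_K^+=u_K+\mu\sum_{\sigma=K|L}a_\sigma(u_L-u_K),\qquad
a_\sigma=\begin{cases}1-z_i-\varepsilon s_i+\varepsilon^2&\text{on the $i$th face of }\Gamma,\\0&\text{on }\Gamma',\\1&\text{elsewhere}.\end{cases}
$$
The constants $c_1,\mu\in(0,1)$ will be chosen small and independent of $N$. Define
$$
X=\sum_{\sigma=K|L\notin\Gamma\cup\Gamma'}(u_K-u_L)^2+\sum_iz_i^2(1-z_i).
$$
We claim that
$$
h\log_2N\sum_is_iz_i^2\le CX. \tag{6.1}
$$

Let $r$ range over the dyadic numbers $1,2,4,\dots,N/2$. If $y$ is a boundary row of $u$ in either strip, and $\hat y$ is its unitary discrete Fourier transform, then
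$$
\sum_r\frac1r\|y_{\cdot+r}-y\|^2\le C\sum_{\xi}|\xi|\,|\hat y(\xi)|^2\le CX, \tag{6.2}
$$
where $\xi\in(2\pi/N)\mathbb Z\cap(-\pi,\pi]$. The first inequality follows from $|e^{\mathrm ir\xi}-1|^2\le\min\{r^2\xi^2,4\}$. For the second, take $\xi\ne0$ and $n=\lceil1/|\xi|\rceil\le N/2$. Apply
$$
|q_1|^2\le\frac2n\sum_{l\le n}|q_l|^2+2n\sum_{l<n}|q_{l+1}-q_l|^2
$$
to the Fourier coefficients $q_l$ of successive rows of the strip, multiply by $|\xi|$, and sum over $\xi$.

Let $\chi_i=1$ if $z_i>1/2$, and $\chi_i=0$ otherwise. Then
$$
(z_i-\chi_i)^2\le2z_i^2(1-z_i),\qquad|z_i^2-\chi_i|\le8z_i^2(1-z_i). \tag{6.3}
$$
By (6.2) for rows $0$ and $1$, and the first estimate in (6.3), we have $\sum_rr^{-1}\|\chi_{\cdot+r}-\chi\|^2\le CX$. On the other hand, $s_{i+N/2}=-s_i$ and $\chi$ takes only the values $0$ and $1$. So for every $r$,
$$
\sum_is_i\chi_i\le\frac12\sum_i|\chi_{i+N/2}-\chi_i|\le\frac N{4r}\|\chi_{\cdot+r}-\chi\|^2.
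$$
Summing over the $\log_2N$ values of $r$ and using the second estimate in (6.3) proves (6.1).

Choose $c_1$ so that $\varepsilon\sum_is_iz_i^2\le X/2$. Writing $[u]_\sigma$ for the jump across $\sigma$, we obtain
$$
\begin{aligned}
\|u^+\|^2-\|u\|^2&\le-2\mu\sum_\sigma a_\sigma[u]_\sigma^2+8\mu^2\sum_\sigma a_\sigma^2[u]_\sigma^2\\
&\le(-\mu+C\mu^2)\big(X+\varepsilon^2\|z\|^2\big).
\end{aligned}
$$
The scheme is therefore globally entropy stable for small $\mu$.

Now let $u=1$ on one strip and $u=0$ on the other, so that $\delta(u)=2h$. Only the cells adjacent to $\Gamma$ change, and the sum of $P_K$ over column $i$ is $h(\mu\varepsilon s_i+O(\varepsilon^2))$. Multiply (2.2) by the weight $\varphi_K=1+s_i$, which is nonnegative and has jumps at most $2\pi h$, and sum. This gives
$$
\tfrac12\mu\varepsilon+O(\varepsilon^2)=\sum_K\varphi_KP_K(u)\le\pi J(G;u).
$$
Since $\varepsilon=c_1h\log_2(1/h)\to0$, the theorem follows. ∎

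### 6.2. Example 2: No Flux with a Bounded Stencil

Consider $\partial_tu+\partial_{x_1}u=0$ with $U=[-1,1]$, $\psi(u)=(u^2/2,0)$, and a fixed Courant number $\lambda\in(0,1]$. Let $A$ be a linear scheme with a finite stencil in the $x_1$ direction, whose symbol satisfies
$$
|\alpha(\xi)|\le1,\qquad\alpha(\xi)=e^{-\mathrm i\lambda\xi}+O(|\xi|^9).
$$
Lagrange interpolation at the ten nodes surrounding the foot of the characteristic has these properties [12]. For $\lambda=1$ it is the exact shift.

Let $\Delta_1,\Delta_2$ be the undivided second differences, and let $\Delta_\pm=\Delta_1\pm\Delta_2$. The scheme is
$$
u^+=A\big(u-\mu B(u)\big),\qquad B(u)=82\,\Delta_+\big((\Delta_+u)^3\big)-\Delta_-\big((\Delta_-u)^3\big). \tag{6.4}
$$
It is admissible and translation invariant. Its flux is a polynomial that differs from the flux of $A$ by terms cubic in the jumps.

We use the following case of Domelevo and Petermichl [6, Theorem 1]: for every function $u$ on $(\mathbb Z/N\mathbb Z)^2$,
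$$
\|\Delta_-u\|_{\ell^4}\le3\|\Delta_+u\|_{\ell^4}. \tag{6.5}
$$

**Theorem 6.2.** *There are $\mu,\rho>0$ such that (6.4) is globally entropy stable for every $h$ and has the following property. For all small $h$, no conservative flux $G(u)$ with $G(0)=0$ satisfies (2.2) for all $u\in U_h$ while depending, at each face, only on cells centered within distance $\rho$ of the center of that face.*

*Proof.* By (6.5),
$$
Q(u):=\langle u,B(u)\rangle=82\|\Delta_+u\|_{\ell^4}^4-\|\Delta_-u\|_{\ell^4}^4\ \ge\ \|\Delta_+u\|_{\ell^4}^4\ \ge\ \tfrac1{81}\|\Delta_-u\|_{\ell^4}^4.
$$
Since $|\Delta_\pm u|\le8$, it follows that $\|B(u)\|^2\le CQ(u)$. Thus
$$
\|u^+\|^2\le\|u\|^2-(2\mu-C\mu^2)Q(u)\le\|u\|^2
$$
for a small fixed $\mu$.

We next show that a local flux would make the scheme stable on the double cover of the punctured plane as well, and that this is false. Write the cover as $\Sigma=\{(r,\vartheta):r>0,\ \vartheta\in\mathbb R/4\pi\mathbb Z\}$. For $v\in C_c^\infty(\Sigma)$, put
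$$
I(v)=\int_\Sigma\big(82(v_{x_1x_1}+v_{x_2x_2})^4-(v_{x_1x_1}-v_{x_2x_2})^4\big)\,dx.
$$
Let $\zeta$ be smooth, with $\zeta=0$ on $(0,1]$ and $\zeta=1$ on $[2,\infty)$, and take
$$
v=\zeta(r)\big(1-\zeta(r/R)\big)\,r^{3/2}\cos(3\vartheta/2).
$$
For $2<r<R$, this function is harmonic and $v_{x_1x_1}-v_{x_2x_2}=\frac32r^{-1/2}\cos(\vartheta/2)$. In the two cutoff regions $|D^2v|\le Cr^{-1/2}$, so they contribute $O(1)$ to $I(v)$. Hence $I(v)\le C-c\log R<0$ for large $R$.

After a dilation and multiplication by a constant, we may assume that $I(v)<0$, $|v|\le1$, and $v$ is supported in $\{4\rho\le r\le1/8\}$ for some $\rho\in(0,1/32]$.

Suppose that $G$ is a flux as in the statement, with $h$ small. Identify cells with their centers in $h\mathbb Z^2$. Let $\Lambda$ be the finite set of points of $\Sigma$ that lie above $h\mathbb Z^2$ and satisfy $2\rho\le r\le1/4$. For $p\in\Lambda$ above $x$, the disc of radius $3\rho/2$ about $x$ has a unique lift through $p$. Define $u^p\in U_h$ by the values of $v$ on this lifted disc, and by zero outside the disc.

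Apply (2.2) to $u^p$ in the cell $x$, and sum over $p\in\Lambda$. If $p,q\in\Lambda$ are neighbors on $\Sigma$, then $u^p$ and $u^q$ agree within distance $\rho$ of the center of their common face. The two fluxes across that face cancel. If $p$ has a neighbor outside $\Lambda$, then $u^p=0$ and its fluxes vanish. We conclude that
$$
\|AY\|^2\le\|V\|^2,\qquad V=v|_\Lambda,\quad Y=V-\mu B(V), \tag{6.6}
$$
where the sums and difference operators now act on the lifted grid.

All these functions vanish near the boundary of $\Lambda$, so summation by parts gives
$$
\|AY\|^2-\|V\|^2=-2\mu Q(V)+\mu^2\|B(V)\|^2-\langle Y,(\mathrm{Id}-A^*A)Y\rangle.
$$
By Taylor expansion and convergence of Riemann sums, $Q(V)=h^6(I(v)+o(1))$. The operator $\mathrm{Id}-A^*A$ has symbol $1-|\alpha|^2=O(|\xi|^9)$, so it annihilates polynomials of degree at most eight in $x_1$. Moreover, $Y$ is the restriction of a smooth function whose derivatives are bounded uniformly in $h$. The last term is therefore $O(h^9\cdot h^{-2})=O(h^7)$. Consequently,
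$$
\|AY\|^2-\|V\|^2\ge2\mu|I(v)|\,h^6(1+o(1))>0
$$
for small $h$, which contradicts (6.6). ∎

Theorem 4.1 nevertheless applies to (6.4). The nonlocal dependence allowed in Algorithm 2.2 is thus unavoidable for $d\ge2$.
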